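\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{$k$-radius sequences and covering designs\\ of growing strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$t$-subset $k$-radius sequence} is a sequence over an alphabet of
size $n$ in which every set of $t$ symbols can be found among some $k+1$
consecutive terms. Let $f_{t,k}(n)$ be the least length of such a
sequence. Blackburn used the R\"odl nibble to prove that
\[
f_{t,k}(n)\sim\binom{n}{t}\Big/\binom{k}{t-1}
\]
for fixed $t$ and $k$. When $t$ is proportional to $k$, the known forms of
the nibble stop at $k=O(\log\log n)$. We show that the formula holds for
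$\log k=o(\sqrt{\log n})$ when $t/k$ is bounded away from $0$ and $1$, and
for every $t$ and $k$ with $t\log^2t=o(\log(n/k))$. We also extend
R\"odl's theorem on covering designs to all block sizes $K$ with
$\log K=o(\sqrt{\log n})$, provided that $t/K$ is bounded away from $1$.
For fixed $t$ and $k$ the method gives explicit sequences of
asymptotically optimal length, which answers a question of Blackburn.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $n$, $k$ and $t$ be integers with $2\leq t\leq k+1\leq n$. Throughout
the paper we write $K=k+1$, and a \emph{window} of a sequence consists of
$K$ consecutive terms. A sequence over an alphabet of size $n$ is a
\emph{$t$-subset $k$-radius sequence} if each set of $t$ symbols is
contained in a window. For example,
\[
0,1,2,3,4,0,1
\]
is a $3$-subset $3$-radius sequence over five symbols. The least possible
length is denoted by $f_{t,k}(n)$, so $f_{3,3}(5)\leq 7$.

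Jaromczyk and Lonc~\cite{JL} introduced the case $t=2$ as a model of
first-in first-out caching. Blackburn~\cite{Blackburn} defined the general
case and proved that
\begin{equation}
\label{eq:asymptotic}
f_{t,k}(n)\sim\binom{n}{t}\Big/\binom{k}{t-1}
\end{equation}
when $t$ and $k$ are fixed and $n\rightarrow\infty$. The right hand side
is a lower bound for all values of the parameters. The two extreme values
of $t$ are now well understood. For $t=2$ there are constructions with
small error terms~\cite{JLT,BLR}, and D\k{e}bski and Lonc~\cite{DLlarge}
have studied growing $k$. The case $t=k+1$ is that of universal
cycles~\cite{CDG}. Here Glock, Joos, K\"uhn and Osthus~\cite{GJKO} proved
the conjecture of Chung, Diaconis and Graham for fixed $t$, and D\k{e}bski
and Lonc~\cite{DLucycle} proved~\eqref{eq:asymptotic} for $t\leq n^\alpha$
with $\alpha<1/3$.

Between these extremes the available tool has been the nibble, applied to
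a hypergraph whose edges have size at least $\binom{k}{t-1}$. The version
for growing edge size due to Alon, Bollob\'as, Kim and Vu~\cite{ABKV}
needs this size to be $O(\log n)$. When $t=\lfloor k/2\rfloor$, say, that
means $k=O(\log\log n)$. Our main theorem shows that~\eqref{eq:asymptotic}
remains true far beyond this point, even when one window contains more
$t$-sets than any fixed power of $n$.

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is a constant $A$ with the following property.
Let $2\leq t\leq K=k+1$, and suppose that
\[
\text{\rm(a)}\quad \log n\geq A\,\frac{K^2\log^2K}{t(K-t+1)}
\qquad\text{or}\qquad
\text{\rm(b)}\quad \log(n/k)\geq A\,t\log^2t.
\]
Then
\[
\binom{n}{t}\Big/\binom{k}{t-1}\leq f_{t,k}(n)\leq
(1+\eps)\binom{n}{t}\Big/\binom{k}{t-1}.
\]
\end{theorem}

So for any fixed $\alpha>0$, the formula~\eqref{eq:asymptotic} holds in
each of the following cases:
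\begin{itemize}
\item $\alpha k\leq t\leq(1-\alpha)k$ and $k\leq\exp(o(\sqrt{\log n}))$;
\item $t\leq(\log n)^{1-\alpha}$ and $k\leq n^{1-\alpha}$;
\item $t$ is fixed and $k=o(n)$.
\end{itemize}

We need a corresponding result for covering designs, which is of interest
in its own right. Let $C(n,K,t)$ be the least number of $K$-subsets of an
$n$-set such that each $t$-subset lies in one of them.
R\"odl~\cite{Rodl} proved the conjecture of Erd\H{o}s and Hanani~\cite{EH}
that $C(n,K,t)\sim\binom{n}{t}/\binom{K}{t}$ for fixed $K$ and $t$.
Kuzjurin~\cite{Kuzjurin95} considered growing $K$ with $t$ or $K-t$
bounded. For $t$ proportional to $K$ we know of no earlier result of this
kind outside the range of the nibble.

\begin{theorem}
\label{thm:covering}
For every $\eps>0$ there is a constant $A$ such that if $2\leq t\leq K$
and
\[
\log n\geq A\,\frac{K\log^2K}{K-t+1},
\]
then $C(n,K,t)\leq(1+\eps)\binom{n}{t}/\binom{K}{t}$.
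\end{theorem}

Neither proof uses the nibble. Symbols are vectors, and their coordinates
are spent one after another on Reed--Solomon codes. For
Theorem~\ref{thm:covering}, each coordinate breaks large blocks into
slightly smaller ones, at a rate that is adjusted until the size is
exactly $K$. Inflating and truncating transversal designs is a classical
technique of Wilson~\cite{Wilson74}, and finite geometries were used to
reduce a covering problem to smaller ones in~\cite{GKPS,Kuzjurin98}.

Writing out the blocks of a covering design one after another gives a
sequence that is $t$ times too long. The main work for
Theorem~\ref{thm:main} is to save this factor by making the blocks slide.
We arrange that linear forms in the coordinates of a $t$-set determine
which of its elements entered the window last. Sharing out $t$-sets
according to the value of a linear form goes back to the block spreading
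of Wilson~\cite{Wilson75} and Blanchard~\cite{Blanchard}. To get beyond
$k=\log n$ we use a code that deliberately contains words of small
support, the dual of a locally repairable code in the sense
of~\cite{GHSY}. A sliding window can pass from one word of such a code to
another in a few steps.

Section~\ref{sec:covering} proves Theorem~\ref{thm:covering} and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Section~\ref{sec:comments} gives an explicit construction for fixed $t$
and $k$ (Theorem~\ref{thm:explicit}), and describes the ranges that we
have not been able to treat.

\section{The proof of Theorem~\ref{thm:covering}}
\label{sec:covering}

We assume that $\eps$ is smaller than a suitable absolute constant. It is
enough to prove both theorems with $1+O(\eps)$ in place of $1+\eps$.
Implied constants are absolute unless we write $O_\eps$, and logarithms
are natural. Apart from Chernoff bounds, we use two published results.

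\begin{theorem}[Lov\'asz~\cite{Lovasz}]
\label{thm:lovasz}
Suppose that subsets of a finite set, each of size at most $D$, are given
non-negative weights with sum $\tau$, so that the subsets containing any
one element have total weight at least $1$. Then at most $(1+\log D)\tau$
of these subsets suffice to cover the set.
\end{theorem}

\begin{theorem}[Ingham~\cite{Ingham}]
\label{thm:ingham}
For all sufficiently large $y$ there is a prime in $[y,y+y^{2/3}]$.
\end{theorem}

A \emph{box} is a product $V\times U$ of finite sets. We call the elements
of $V$ \emph{labels}, and $U$ the \emph{fibre}. A subset of the box is
\emph{transversal} if its elements have distinct labels. A \emph{cover} of
the box is a family of transversal sets such that every transversal
$t$-set lies in one of them. Two facts about boxes will be used
repeatedly.
\begin{itemize}
\item If the sets $B$ form a cover of $V\times U'$, then every transversal
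$t$-set of $V\times(U'\times U'')$ lies in one of the sets $B\times U''$.
Each of these is a box with $|B|$ labels and fibre $U''$.
\item If $p\geq|V|$ is prime and we regard $V$ as a subset of $\F_p$, then
the graphs of the $p^t$ polynomials of degree less than $t$ form a cover
of $V\times\F_p$. Hence $V\times U$ has a cover of size $|U|^t$ whenever
$|U|$ is a product of primes that are all at least $|V|$.
\end{itemize}

The first lemma loses a power of $K$, and is used only for exceptional
$t$-sets.

\begin{lemma}
\label{lem:crude}
Let $2\leq t\leq K$.
\begin{enumerate}
\item[\rm(i)] The $t$-subsets of a set $Z$ can be covered by at most
$\max\{1,K\binom{|Z|}{t}/\binom{K}{t}\}$ sets of size at most $K$.
\item[\rm(ii)] Let $S\subseteq V$ with $|S|\geq K$ and
$|V\setminus S|\geq K$, and let $N_j$ be the number of $t$-subsets of $V$
with exactly $j$ elements in $S$. These $t$-subsets can be covered by at
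most $K(K+1)N_j/\binom{K}{t}$ sets of size $K$.
\item[\rm(iii)] In a box with $v\geq K$ labels and $N$ elements, the
$t$-sets that are not transversal can be covered by at most
$(K^3/v)\binom{N}{t}/\binom{K}{t}$ sets of size $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:lovasz}, noting that $1+\log\binom{K}{t}\leq K$.
For (i), one set suffices if $|Z|<K$. Otherwise give equal weights to all
$K$-subsets of $Z$. For (ii), the identity
\[
\sum_{a=0}^{K}\binom{a}{j}\binom{K-a}{t-j}=\binom{K+1}{t+1}\geq\binom{K}{t}
\]
shows that some summand is at least $\binom{K}{t}/(K+1)$. For this $a$,
give equal weights to the $K$-sets with $a$ elements in $S$.

For (iii), at most $\binom{N}{2}/v$ pairs of elements share a label.
Giving equal weights to the $K$-sets that contain one such pair, we cover
all $t$-sets containing it with at most
\[
K\binom{N-2}{t-2}\Big/\binom{K-2}{t-2}
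=K\,\frac{\binom{K}{2}}{\binom{N}{2}}\cdot\frac{\binom{N}{t}}{\binom{K}{t}}
\]
sets. Now sum over the pairs.
\end{proof}

For the rest of this section and the next, put
\[
w=\lceil K/\eps\rceil,\qquad v=w^4,\qquad
\theta=\frac{\eps(K-t+1)}{4(K+1)},\qquad
J=\lceil\theta^{-1}\log(Kv/\eps)\rceil.
\]
Then $J=O(w\log w)$, and
\begin{equation}
\label{eq:J}
J\log w=O_\eps\!\left(\frac{K\log^2K}{K-t+1}\right).
\end{equation}

\begin{lemma}
\label{lem:thinning}
Let $p\geq w^{20}$ be prime. A box with $v$ labels and a fibre of size
$p^J$ has a cover by at most $(1+129\eps)\,p^{Jt}\binom{v}{t}/\binom{K}{t}$
sets of size $K$.
\end{lemma}
\begin{proof}
For $x\leq v$, let $c_j(x)$ be the least size of a cover, by sets of size
at most $K$, of a box with $x$ labels and a fibre of size $p^j$. We have
$c_j(x)\leq p^{jt}$ when $x\leq K$. For $x\geq K$ write
\[
c_j(x)=\gamma_j(x)\,p^{jt}\binom{x}{t}\Big/\binom{K}{t}.
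\]
We prove by induction on $j$ that
\begin{equation}
\label{eq:induction}
\gamma_j(K+r)\leq 1+128\eps(1-2^{-r})+Kr(1-\theta)^j
\qquad(0\leq r\leq v-K).
\end{equation}
The lemma follows by taking $j=J$ and $r=v-K$, and enlarging any sets of
size less than $K$. The bound holds when $r=0$, and it holds when $j=0$ by
Lemma~\ref{lem:crude}(i). Assume it for $j$, and let $x=K+r$ with
$r\geq1$.

Choose a prime $p'>p$ such that $\rho=1-p/p'$ satisfies
\[
\frac{\eps r}{2x}\leq\rho\leq\frac{\eps r}{x}.
\]
This confines $p'$ to an interval that starts below $2p$ and has length at
least $\eps p/(2v)\geq(2p)^{2/3}$, so Theorem~\ref{thm:ingham} applies.
Regard the $x$ labels as elements of $\F_{p'}$, and write the fibre of
size $p^{j+1}$ as $Y\times U$, where $Y\subseteq\F_{p'}$ has size $p$. For
each label $i$ choose $\xi_i\in\F_{p'}$ independently and uniformly. To
each polynomial $h$ over $\F_{p'}$ of degree less than $t$ we attach the
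smaller box
\[
\{(i,h(i)+\xi_i):h(i)+\xi_i\in Y\}\times U.
\]
By interpolation, every transversal $t$-set lies in one of these boxes.
For fixed $h$, each label is lost with probability $\rho$, independently
of the others. Covering each smaller box and taking expectations gives
\[
c_{j+1}(x)\leq (p')^t\sum_{d=0}^{x}\binom{x}{d}\rho^d(1-\rho)^{x-d}c_j(x-d).
\]
Now $(p')^t=p^t(1-\rho)^{-t}$ and
$\binom{x}{d}\binom{x-d}{t}=\binom{x}{t}\binom{x-t}{d}$. So if $X$ has
distribution $\Bin(x-t,\rho)$, then
\begin{equation}
\label{eq:recursion}
\gamma_{j+1}(x)\leq\sum_{d=0}^{r}\Pr(X=d)\,\gamma_j(x-d)+\Delta,
\end{equation}
where the boxes with fewer than $K$ labels account for the term
\[
\Delta=(1-\rho)^{-t}\,\Pr\bigl(\Bin(x,\rho)>r\bigr)\binom{K}{t}\Big/\binom{x}{t}.
\]

Since $x\rho\leq\eps r$ and $K\leq x-1$,
\[
\Delta\leq e^{2\eps r}\,\frac{(\eps r)^{r+1}}{(r+1)!}\cdot\frac{x-t}{x}
\leq(4\eps)^{r+1}\frac{x-t}{x}.
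\]
Also $\Pr(X\geq1)\geq1-e^{-\rho(x-t)}\geq\eps(x-t)/(4x)$. As $8\eps\leq1$,
we obtain
\begin{equation}
\label{eq:Delta}
\Delta\leq16(4\eps)^r\Pr(X\geq1)\leq128\eps\,2^{-r}\Pr(X\geq1).
\end{equation}
Let $X'=\min\{X,r\}$ and $\lambda=\E X\leq\eps r$. From
$X'\geq X-X(X-1)/r$ we get
\[
\E X'\geq\lambda-\lambda^2/r\geq\lambda/2\geq\frac{\eps r(x-t)}{4x}\geq\theta r.
\]
By the inductive hypothesis, the sum in~\eqref{eq:recursion} is at most
\begin{multline*}
\E\Bigl[1+128\eps\bigl(1-2^{-(r-X')}\bigr)+K(r-X')(1-\theta)^j\Bigr]\\
\leq1+128\eps(1-2^{-r})-128\eps\,2^{-r}\Pr(X\geq1)+Kr(1-\theta)^{j+1}.
\end{multline*}
Adding~\eqref{eq:Delta} gives~\eqref{eq:induction} for $j+1$.
\end{proof}

Deleting symbols shows that $C(n,K,t)$ and $f_{t,k}(n)$ are
non-decreasing in $n$. The next lemma therefore lets us take the alphabet
to be a box.

\begin{lemma}
\label{lem:rounding}
Let $u$ be a positive integer and let $n\geq vuw^{20J}$. There is a prime
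$p\geq w^{20}$ such that $N=vup^J$ satisfies $N\geq n$ and
$\binom{N}{t}\leq(1+O(\eps))\binom{n}{t}$.
\end{lemma}
\begin{proof}
Let $y=(n/(vu))^{1/J}\geq w^{20}$, and take a prime
$p\in[y,y+y^{2/3}]$. Then
\[
\binom{N}{t}\Big/\binom{n}{t}\leq\Bigl(\frac{N}{n-t}\Bigr)^t
\leq(1+y^{-1/3})^{Jt}(1-t/n)^{-t}=1+O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
By~\eqref{eq:J}, we may apply Lemma~\ref{lem:rounding} with $u=1$ if $A$
is large enough. Consider a box with $v$ labels and a fibre of size $p^J$.
It has $\binom{v}{t}p^{Jt}\leq\binom{N}{t}$ transversal $t$-sets, which we
cover by Lemma~\ref{lem:thinning}. We cover the other $t$-sets by
Lemma~\ref{lem:crude}(iii). Since $K^3/v\leq\eps$, we have used at most
$(1+130\eps)\binom{N}{t}/\binom{K}{t}$ sets.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:main}

The lower bound is from~\cite{Blackburn}: a term that is appended to a
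sequence brings at most $\binom{k}{t-1}$ new $t$-sets into a window.

For the upper bound, note that $\binom{K}{t}=(K/t)\binom{k}{t-1}$. So our
aim is to spend about $K/t$ terms, rather than $K$, on each block of a
covering design. Let $q>K$ be a prime. We write $\mathcal{H}_L$ for the
space of polynomials of degree less than $t$ with coefficients in
$\F_q^L$. It has $q^{Lt}$ elements, and exactly one of them takes any
prescribed values at $t$ given points. The following observation gives a
linear form that counts.

\begin{lemma}
\label{lem:counting}
Let $P\subseteq\F_q$, let $e_i$ for $i\in P$ be distinct standard basis
vectors of $\F_q^L$, and define
\[
\phi(h)=\sum_{i\in P}e_i\cdot h(i)\qquad(h\in\mathcal{H}_L).
\]
Let $T\subseteq\F_q$ have size $t$. Suppose that
$h,\hat h\in\mathcal{H}_L$ agree on $T\setminus P$, and that
$\hat h(i)=h(i)+z_ie_i$ for $i\in T\cap P$, where $z_i\in\F_q$. Then
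\[
\phi(\hat h)=\phi(h)+\sum_{i\in T\cap P}z_i.
\]
\end{lemma}
\begin{proof}
If $i\in P\setminus T$, then the polynomial $e_i\cdot(\hat h-h)$ vanishes
on $T$, and so is zero. If $i\in P\cap T$, then its value at $i$ is $z_i$.
\end{proof}

\begin{lemma}
\label{lem:slide}
There is a sequence over the box $\{1,\ldots,K\}\times\F_q^K$, of length
at most $(1+2t/q)(K/t)q^{Kt}$, in which every transversal $t$-set lies in
a window.
\end{lemma}
\begin{proof}
Define $\phi$ as in Lemma~\ref{lem:counting} with $P=\{1,\ldots,K\}$, and
let $M=\lceil q/t\rceil$. For each of the $q^{Kt-1}$ polynomials
$h\in\mathcal{H}_K$ with $\phi(h)=0$, list the terms
\[
x_{\tau,i}=(i,\,h(i)+\tau e_i)\qquad(0\leq\tau\leq M,\ 1\leq i\leq K)
\]
in lexicographic order of $(\tau,i)$. Concatenate these lists. The length
is $K(M+1)q^{Kt-1}$, which is within the stated bound.

Let $\{(i,u_i):i\in T\}$ be a transversal $t$-set, and let $\hat h$ take
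the value $u_i$ at each $i\in T$. Write $\phi(\hat h)=\tau t+j$ in $\F_q$,
with $0\leq\tau<M$ and $1\leq j\leq t$. Put $z_i=\tau+1$ for the first $j$
elements of $T$, and $z_i=\tau$ for the others. The polynomial $h$ with
$h(i)=u_i-z_ie_i$ on $T$ has $\phi(h)=0$, by Lemma~\ref{lem:counting}. If
$i^*$ is the $j$th element of $T$, then the window that ends at
$x_{\tau+1,i^*}$ in the list for $h$ contains our $t$-set.
\end{proof}

The fibre in Lemma~\ref{lem:slide} is exponential in $K$, because each
label has its own coordinate. To reduce it we divide the labels into
zones, and use the same coordinates in every zone. Two further coordinates
will record which zone is being renewed, and move the linear condition on
$h$ from each zone to the next.

Let $1\leq R<t$, and let the label set $V$ be partitioned as
\[
V=Q_1\cup P_1\cup\cdots\cup Q_R\cup P_R.
\]
Suppose that each $i\in V$ has been given a vector
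$\omega_i\in\F_q^{t-R}$. A \emph{message} is an element
$y=(\sigma,\eta)$ of $\F_q^R\times\F_q^{t-R}$. Its value at a label $i$ is
\[
y(i)=\begin{cases}
\eta\cdot\omega_i+\sigma_g&\text{if $i\in Q_g$;}\\
\eta\cdot\omega_i&\text{if $i\in P_g$.}
\end{cases}
\]
Put $\kappa(y)=\sigma_1+\cdots+\sigma_R$. Let $b_g$ be the message with
$\sigma_g=1$ and all other entries zero. Then $\kappa(b_g)=1$, and $b_g$
has value $1$ on $Q_g$ and $0$ elsewhere.

Fix a positive integer $m$. A $t$-set $T\subseteq V$ is \emph{good} if
$|T\cap P_g|\geq m$ for all $g$, and no non-zero message vanishes on $T$.
Messages form a space of dimension $t$, so exactly one message takes any
prescribed values on a good set.

\begin{lemma}
\label{lem:zones}
Let $B\subseteq V$ have size $K$, and suppose that $|B\cap P_g|\leq L$ for
all $g$. There is a sequence over $B\times\F_q^{L+2}$ of length at most
\[
\Bigl(1+\frac mq\Bigr)\Bigl(1+\frac{2R}{q}\Bigr)\frac{K}{mR}\,q^{(L+2)t}
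\]
in which every transversal $t$-set whose set of labels is good lies in a
window.
\end{lemma}
\begin{proof}
Number the elements of $B$ from $1$ to $K$, so that those in
$Q_1,P_1,\ldots,Q_R,P_R$ come in that order. We use these numbers when
evaluating polynomials. For each $g$, give the labels $i\in B\cap P_g$
distinct standard basis vectors $e_i$ of $\F_q^L$, and let $\phi_g$ be the
form of Lemma~\ref{lem:counting} for the set $B\cap P_g$. Put $e_i=0$ for
the other labels, and put $\phi_0=\phi_R$. Let $M=\lceil q/R\rceil$ and
\[
\Sigma=\{0,m,2m,\ldots,(\lceil q/m\rceil-1)m\}\subseteq\F_q.
\]

Call a triple $(h,y,y')$, consisting of a polynomial $h\in\mathcal{H}_L$
and two messages, \emph{admissible} if
\[
\kappa(y)+\phi_0(h)\in\Sigma\qquad\text{and}\qquad\kappa(y')=0.
\]
For such a triple put $\delta_g=\phi_{g-1}(h)-\phi_g(h)$, and define
\[
y_\tau=y+\tau\sum_{g=1}^R\delta_gb_g,\qquad
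y'_\tau=y'+\tau\sum_{g=1}^Rb_g.
\]
List the terms
\[
x_{\tau,i}=\bigl(i,\;h(i)+\tau e_i,\;y_\tau(i),\;y'_\tau(i)\bigr)
\qquad(0\leq\tau\leq M,\ i\in B)
\]
in lexicographic order of $(\tau,i)$, and concatenate the lists for all
admissible triples. There are at most $\lceil q/m\rceil q^{(L+2)t-2}$
lists, each of length $K(M+1)$, which gives the stated bound.

Consider the window that ends at $x_{\tau+1,i^*}$, where $i^*\in P_g$. It
consists of the terms $x_{\tau+1,i}$ with $i\leq i^*$ and the terms
$x_{\tau,i}$ with $i>i^*$. The labels in $Q_1,\ldots,Q_g$ are of the first
kind, and those in $Q_{g+1},\ldots,Q_R$ are of the second. So the last two
coordinates of the terms in this window are the values of the messages
\begin{equation}
\label{eq:window}
\hat y=y_\tau+\sum_{a=1}^g\delta_ab_a,\qquad
\hat y'=y'_\tau+\sum_{a=1}^gb_a.
\end{equation}
The sums of the $\delta_a$ telescope, and $\delta_1+\cdots+\delta_R=0$.
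Hence
\begin{equation}
\label{eq:kappa}
\kappa(\hat y)+\phi_g(h)=\kappa(y)+\phi_0(h),\qquad
\kappa(\hat y')=\kappa(y')+\tau R+g.
\end{equation}

Now let $\{(i,u_i,s_i,s_i'):i\in T\}$ be a transversal $t$-set, where
$T\subseteq B$ is good. We find a window containing it in three steps.

First, let $\hat y$ and $\hat y'$ be the messages with values $s_i$ and
$s_i'$ on $T$. Since $MR\geq q$, we can choose $\tau$ and $g$ with
$0\leq\tau<M$, $1\leq g\leq R$ and $\kappa(\hat y')=\tau R+g$.

Second, let $\hat h\in\mathcal{H}_L$ take the value $u_i-(\tau+1)e_i$ at
each $i\in T$ that lies in a part before $P_g$, and the value
$u_i-\tau e_i$ at every other $i\in T$. Since
$\Sigma+\{1,\ldots,m\}=\F_q$, there is an integer $j$ with $1\leq j\leq m$
and
\[
\kappa(\hat y)+\phi_g(\hat h)-j\in\Sigma.
\]
The set $T\cap P_g$ has at least $j$ elements; let $i^*$ be the $j$th. Let
$h\in\mathcal{H}_L$ take the value $\hat h(i)-e_i$ at the first $j$
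elements of $T\cap P_g$, and agree with $\hat h$ on the rest of $T$. Thus
for $i\in T$ we have $u_i=h(i)+(\tau+1)e_i$ if $i\leq i^*$, and
$u_i=h(i)+\tau e_i$ if $i>i^*$. Lemma~\ref{lem:counting} gives
$\phi_g(h)=\phi_g(\hat h)-j$, so $\kappa(\hat y)+\phi_g(h)\in\Sigma$.

Third, $h$ determines the numbers $\delta_a$, and we
solve~\eqref{eq:window} for $y$ and $y'$. By~\eqref{eq:kappa}, the triple
$(h,y,y')$ is admissible. In its list, the window that ends at
$x_{\tau+1,i^*}$ contains the given $t$-set.
\end{proof}

It remains to choose the partition and the vectors $\omega_i$. It would
not be enough to make most $t$-sets good, since covering the rest one at a
time would be exponentially wasteful. We show that the sets that are not
good can be covered efficiently as well. From now on $q$ is a prime with
$w^2\leq q\leq2w^2$, and $|V|=v$. Put
\[
\mu=\lceil2\eps^{-2}\log v\rceil,\qquad
\beta=\binom{v}{t}\Big/\binom{K}{t}.
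\]
Note that $\beta\geq(v/K)^t\geq q^t\geq v$. When $t\geq\mu$, we also put
\[
R=\lfloor t/\mu\rfloor,\qquad m=\lfloor(1-2\eps)t/R\rfloor,\qquad
L=\lfloor2K/R\rfloor.
\]
Then $mR\geq(1-3\eps)t$ and $L\leq4K\mu/t$. A $K$-set $B\subseteq V$ is
\emph{crowded} if $|B\cap P_g|>L$ for some $g$.

\begin{lemma}
\label{lem:choice}
Let $t\geq\mu$, and let $\mathcal{B}$ be a list of $K$-subsets of $V$,
with repetitions allowed. The partition of $V$ and the vectors $\omega_i$
can be chosen so that at most a proportion $4K/v$ of $\mathcal{B}$ is
crowded, and the $t$-subsets of $V$ that are not good can be covered by
$O(\eps\beta/K)$ sets of size at most $K$.
\end{lemma}
\begin{proof}
Independently for each label, place it in $Q_g$ with probability $\eps/R$
and in $P_g$ with probability $(1-\eps)/R$, for $1\leq g\leq R$. Choose
the vectors $\omega_i$ independently and uniformly. Since
$K/R\geq t/R\geq\mu$, Chernoff bounds show that for a fixed $t$-set $T$,
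$K$-set $B$ and index $g$,
\begin{align*}
\Pr(|T\cap P_g|<m)&\leq e^{-\eps^2\mu/2}\leq1/v,\\
\Pr(T\cap Q_g=\emptyset)&\leq e^{-\eps\mu}\leq1/v,\\
\Pr(|B\cap P_g|>L)&\leq e^{-\mu/3}\leq1/v.
\end{align*}
In particular, the expected proportion of crowded sets is at most $K/v$.
Every part has expected size at least $\eps v/K\geq w^3$, so with
probability more than $3/4$ all the parts have at least $K$ elements.

A $t$-set $T$ may fail to be good in three ways. For each way we bound the
expectation of the estimate that Lemma~\ref{lem:crude} supplies.

The first is that $|T\cap P_g|=j$ for some $g$ and some $j<m$. We use
Lemma~\ref{lem:crude}(ii) with $S=P_g$, for all such $g$ and $j$. The sum
of the estimates has expectation at most $RK(K+1)\beta/v$.

The second is that a message $(\sigma,0)$ with $\sigma\neq0$ vanishes on
$T$. Then $T\subseteq V\setminus Q_g$ for some $g$. We use
Lemma~\ref{lem:crude}(i) with $Z=V\setminus Q_g$ for each $g$. The
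expectation is at most $R(1+K\beta/v)$.

The third is that a message $(\sigma,\eta)$ with $\eta\neq0$ vanishes on
$T$. Up to scalar multiples there are at most $q^t/(q-1)$ such messages.
For each one we use Lemma~\ref{lem:crude}(i), where $Z$ is the set of
labels at which it vanishes. Each label lies in $Z$ with probability
$1/q$, independently of the others, so
$\E\binom{|Z|}{t}=q^{-t}\binom{v}{t}$. The expectation is therefore at
most
\[
\frac{q^t}{q-1}\bigl(1+K\beta q^{-t}\bigr)\leq\frac{(K+1)\beta}{q-1}.
\]

All three bounds are $O(\eps\beta/K)$. By Markov's inequality, with
positive probability all parts have at least $K$ elements, and neither the
sum of the estimates nor the proportion of crowded sets exceeds four times
its expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that (a) holds. Let $U_2=\F_q^K$ if $t<\mu$, and
$U_2=\F_q^{L+2}$ if $t\geq\mu$. In both cases the dimension is at most
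$4K\mu/t+2$, so
\[
\log|U_2|=O_\eps\bigl((K/t)\log^2K\bigr).
\]
We have
\[
\frac Kt+\frac{K}{K-t+1}\leq\frac{2K^2}{t(K-t+1)}.
\]
So by~\eqref{eq:J}, Lemma~\ref{lem:rounding} applies with $u=|U_2|$ when
$A$ is large enough. Let $p$ and $N$ be as in that lemma. We take the
alphabet to be the box $V\times U$, where $U=U_1\times U_2$ and
$|U_1|=p^J$. Put
\[
\Lambda=\frac Kt\,\beta\,|U|^t=\binom{v}{t}|U|^t\Big/\binom{k}{t-1}
\leq\binom{N}{t}\Big/\binom{k}{t-1}.
\]

Lemma~\ref{lem:thinning} gives a cover of $V\times U_1$ by at most
$(1+O(\eps))\beta|U_1|^t$ sets of size $K$. Each of them gives a box with
$K$ labels and fibre $U_2$, and every transversal $t$-set of $V\times U$
lies in one of these boxes. If $t<\mu$, we apply Lemma~\ref{lem:slide} to
every box. The total length is at most $(1+O(\eps))\Lambda$, and every
transversal $t$-set lies in a window.

If $t\geq\mu$, we apply Lemma~\ref{lem:choice} to the list of label sets
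of the boxes, and concatenate sequences of three kinds.
\begin{itemize}
\item For each box whose label set is not crowded, we take the sequence
from Lemma~\ref{lem:zones}. As $mR\geq(1-3\eps)t$ and $m,R\leq\eps q$,
these have total length at most $(1+O(\eps))\Lambda$.
\item For each crowded box, we take a cover of size $|U_2|^t$ and write
out its members. This needs $O(K/v)\,K\beta|U|^t=O(\eps\Lambda)$ terms.
\item For each of the $O(\eps\beta/K)$ sets $S\subseteq V$ that cover the
$t$-sets which are not good, we take a cover of $S\times U$ of size
$|U|^t$ and write out its members. This needs
$O(\eps\beta|U|^t)=O(\eps\Lambda)$ terms.
\end{itemize}
Again every transversal $t$-set lies in a window.

In both cases we finish by writing out the sets given by
Lemma~\ref{lem:crude}(iii). This adds at most
$(K^4/v)\binom{N}{t}/\binom{k}{t-1}$ terms, and $K^4/v\leq\eps$. Therefore
\[
f_{t,k}(n)\leq f_{t,k}(N)\leq(1+O(\eps))\binom{N}{t}\Big/\binom{k}{t-1},
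\]
and Lemma~\ref{lem:rounding} completes the proof under hypothesis (a).

Now suppose that (b) holds, and let $K_0=\lceil t^2/\eps\rceil$. If
$K\leq2K_0$, then $\log K=O_\eps(\log t)$ and
\[
\frac{K^2}{t(K-t+1)}\leq\max\{4t,\,2K/t\}=O_\eps(t),
\]
as we see by considering $K<2t$ and $K\geq2t$ separately. So (a) holds
with any desired constant, once the constant in (b) is large enough.

If $K>2K_0$, put
\[
b=\lfloor K/K_0\rfloor,\qquad K'=k'+1=\lfloor K/b\rfloor,\qquad
n'=\lceil n/b\rceil.
\]
Then $K_0\leq K'\leq2K_0$ and $n'\geq n/k$, so by the same calculation (a)
holds for $n'$, $K'$ and $t$. Take a shortest $t$-subset $k'$-radius
sequence over $n'$ symbols, and replace each symbol by its own string of
$b$ distinct new symbols. Since $bK'\leq K$, the result is a $t$-subset
$k$-radius sequence over $bn'\geq n$ symbols. Hence
\[
f_{t,k}(n)\leq b\,f_{t,k'}(n')\leq(1+O(\eps))\,b\binom{n'}{t}\Big/\binom{k'}{t-1}.
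\]
Using $bn'\leq n+b$ and $K<b(K'+1)$, we find that
\[
\frac{b\binom{n'}{t}/\binom{k'}{t-1}}{\binom{n}{t}/\binom{k}{t-1}}
\leq\Bigl(\frac{n+b}{n-t}\Bigr)^{t}\Bigl(\frac{K'+1}{K'-t}\Bigr)^{t-1}
=1+O(\eps),
\]
because $K'\geq t^2/\eps$, both $b$ and $t$ are at most $k$, and
$n/k\geq t/\eps$.
\end{proof}

\section{Comments}
\label{sec:comments}

The lower bound in Theorem~\ref{thm:main} holds for the number of loads
made by any strategy that brings every $t$-set into a cache of size $K$.
So throughout the range of the theorem, no replacement rule is
asymptotically better than first-in first-out.

Blackburn~\cite[Open Problem~2]{Blackburn} asked for good explicit
constructions of $t$-subset $k$-radius sequences. Lemma~\ref{lem:slide} is
already explicit, and Lemma~\ref{lem:counting} can also replace the random
choices in Lemma~\ref{lem:thinning}.

\begin{theorem}
\label{thm:explicit}
Fix $t$ and $k$ with $2\leq t\leq k+1$. The construction below gives a
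$t$-subset $k$-radius sequence over $n$ symbols of length
\[
\bigl(1+O_{k}((\log n)^{-1/3})\bigr)\binom{n}{t}\Big/\binom{k}{t-1}.
\]
\end{theorem}
\begin{proof}
We first remove one label from a box. Let $t<x<q$, where $q$ is prime, and
define $\phi$ on $\mathcal{H}_x$ with $P=\{1,\ldots,x\}$. For each label
$d$, each integer $\sigma$ with $0\leq\sigma<\lceil q/(x-t)\rceil$, and
each $h\in\mathcal{H}_x$ with $\phi(h)=\sigma(x-t)+d-1$, take the set
\[
\{(i,h(i)-e_i):i<d\}\cup\{(i,h(i)):i>d\}.
\]
This gives at most $(1+x/q)\,q^{xt}x/(x-t)$ sets of size $x-1$, and we
claim that they cover $\{1,\ldots,x\}\times\F_q^x$. Given a transversal
$t$-set with label set $T$, let $\hat h$ interpolate it. Write
$\phi(\hat h)=\sigma(x-t)+j$, with $\sigma$ in the range above and
$0\leq j<x-t$. Let $d$ be the $(j+1)$th label outside $T$. Let $h$ take
the value $\hat h(i)+e_i$ at the $d-1-j$ elements $i$ of $T$ below $d$,
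and agree with $\hat h$ on the rest of $T$. Lemma~\ref{lem:counting} gives
$\phi(h)=\sigma(x-t)+d-1$, which proves the claim.

Now put $v=\lceil(\log n)^{1/3}\rceil$ and
$J=K+(K+1)+\cdots+v\leq v^2$, and let $q$ be the least prime with
$vq^J\geq n$. For large $n$ we have $q\geq e^{v/2}$, and
Theorem~\ref{thm:ingham} gives $vq^J=(1+O(1/v))n$. Start with the box
$\{1,\ldots,v\}\times\F_q^J$. Apply the step above for
$x=v,v-1,\ldots,K+1$ in turn, each time using $x$ fresh coordinates in
every current box. Then apply Lemma~\ref{lem:slide} with the last $K$
coordinates. The product of the factors $x/(x-t)$ is
$\binom{v}{t}/\binom{K}{t}$, so the total length is at most
\[
(1+O(1/v))\binom{v}{t}q^{Jt}\Big/\binom{k}{t-1}.
\]
Finally, write out each of the $O_k(n^t/v)$ sets of size $t$ that are not
transversal, and delete the surplus symbols.
\end{proof}

We do not know whether the hypotheses of Theorems~\ref{thm:main}
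and~\ref{thm:covering} are anywhere near necessary. For example, we have
no asymptotic formula for $f_{t,k}(n)$ when $k=(\log n)^{10}$ and either
$t$ or $k-t$ is close to $\sqrt{k}$. The two cases are difficult for
different reasons. When $K-t$ is small, a block that is one element short
loses a factor of about $K/(K-t)$, and so Lemma~\ref{lem:thinning} has to
remove labels slowly. When $t$ is small, a zone must contain many labels
in order to meet a typical $t$-set, and Lemma~\ref{lem:zones} gives each
of them its own coordinate.

\begin{problem}
Is there a constant $c>0$ such that~\eqref{eq:asymptotic} holds uniformly
for $2\leq t\leq k+1\leq n^c$? Is
$C(n,K,t)\sim\binom{n}{t}/\binom{K}{t}$ uniformly for
$2\leq t\leq K\leq n^c$?
\end{problem}

Blackburn also considered packing sequences, in which no $t$-set may occur
twice. The messages $b_g$ are an obstacle here, since two lists whose
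messages differ by $b_g-b_{g'}$ can share $t$-sets that avoid
$Q_g\cup Q_{g'}$.

\begin{problem}
Suppose that $t=\lfloor k/2\rfloor$ and that $k$ grows faster than every
power of $\log n$, with $\log k=o(\sqrt{\log n})$. Are there packing
$t$-subset $k$-radius sequences of length
$(1-o(1))\binom{n}{t}/\binom{k}{t-1}$?
\end{problem}

\end{document}
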